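\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cL}{\mathcal{L}}

\title[A short proof of the Song--Wu gradient estimates]{A short proof of the gradient estimates for a semilinear parabolic equation with variable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semilinear parabolic equation, gradient estimate, Liouville theorem, maximum principle}

\begin{document}

\begin{abstract}
Song and Wu recently used Nash--Moser iteration to prove Li--Yau type estimates for positive solutions of
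\[ \partial_tf-\Delta f=a(x,t)f^p \]
under a lower Ricci bound, both for coefficients of one sign and for coefficients that change sign. We give a short pointwise proof of all their estimates, with the full ranges of $p$, and recover their Liouville theorems. One completed square treats every sign of $a$ and every admissible exponent, and comparison with one explicit barrier finishes the proof.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a complete Riemannian manifold of dimension $n$ such that
\begin{equation}\label{e:ric}
\Ric\ge-(n-1)\kappa g
\end{equation}
for some $\kappa\ge0$. We consider positive classical solutions of
\begin{equation}\label{e:main}
\partial_tf-\Delta f=a(x,t)f^p
\end{equation}
on a cylinder $P_{R,T}=B(o,R)\times(t_0-T,t_0]$. Here $p\in\R$ and $a\in C^{2,1}$, that is, $a$, $\nabla a$, $\nabla^2a$ and $\partial_ta$ are continuous.

Gradient estimates for \eqref{e:main} begin with Li and Yau \cite{LY}, who treated $p=1$ by the maximum principle. For $a\equiv1$ and $p>1$ one has Fujita's equation \cite{F}. When $p$ is below the Sobolev exponent, it has no positive stationary solution if $\Ric\ge0$, by Gidas and Spruck \cite{GS}, and no positive eternal solution on $\R^n$, by Quittner \cite{Q}. Li--Yau type inequalities for it were proved by Castorina, Catino and Mantegazza \cite{CCM} and by Chen, Du and Ma \cite{CDM}. For $n\ge3$ the latter work covers $1<p<p_D$, where
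\[
p_D=\frac{n+2+\sqrt{n^2+8n}}{2(n-1)}
\]
is the positive root of $np(p-1)=(p+1)^2$.

Nonnegative variable coefficients were studied by J.~Li \cite{Li}, in a smaller range of exponents. Song and Wu \cite{SW} then reached $p_D$ for variable $a$, and also allowed $a$ to be negative or to change sign. The purpose of this note is to give a simpler proof of their results. The first is \cite[Theorem 1.1]{SW}.

\begin{thm}[Song--Wu]\label{t:1}
Let $n\ge3$ and assume \eqref{e:ric}. On $P_{R,T}$, assume one of
\begin{itemize}
\item[(P1)] $a>0$ and $p<p_D$;
\item[(P2)] $a<0$ and $p>1$,
\end{itemize}
and assume that, for some constant $K\ge0$,
\begin{equation}\label{e:A}
\left|\frac{\partial_ta}{a}\right|+\left|\frac{\Delta a}{a}\right|+\left|\frac{\nabla a}{a}\right|^2\le K.
\end{equation}
Then every positive solution $f$ of \eqref{e:main} on $P_{R,T}$ obeys
\begin{equation}\label{e:est1}
\lambda\frac{|\nabla f|^2}{f^2}-\frac{f_t}{f}+\delta_0|a|f^{p-1}\le C\left(\frac1T+\frac1{R^2}+\kappa+K\right)\quad\text{on }P_{R/2,T/2},
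\end{equation}
with constants $\lambda\in(0,1)$, $\delta_0>0$ and $C$ determined by $n$ and $p$.
\end{thm}

The second result puts no condition on the sign of $a$. As in \cite{SW}, write $L_\lambda=\Delta+(\frac p\lambda-1)\partial_t$.

\begin{thm}\label{t:2}
Assume \eqref{e:ric} and one of
\begin{itemize}
\item[(P3)] $n\ge4$, $1<p<\frac n{n-2}$ and $\lambda=\frac p2$;
\item[(P4)] $n\le3$, $1<p<\frac8n$ and $\frac{np}8\le\lambda<1$.
\end{itemize}
If $L_\lambda a\ge-K|a|$ on $P_{R,T}$ for some $K\ge0$, then every positive solution $f$ of \eqref{e:main} on $P_{R,T}$ obeys
\[
\lambda\frac{|\nabla f|^2}{f^2}-\frac{f_t}{f}+\frac\lambda p\,af^{p-1}\le C(n,p,\lambda)\left(\frac1T+\frac1{R^2}+\kappa+K\right)\quad\text{on }P_{R/2,T/2}.
\]
\end{thm}

\begin{rmk}
Theorem \ref{t:2} contains \cite[Theorems 1.3 and 1.4]{SW}. There the hypothesis is either $L_\lambda a\ge0$, with $K=0$, or $|L_\lambda a|\le K|a|$.
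\end{rmk}

The Liouville theorems of \cite{SW} follow by integration in time.

\begin{cor}\label{c:L}
Let $\Ric\ge0$.
\begin{itemize}
\item[(1)] Let $n\ge3$ and let $a$ be constant. If $a>0$ and $1<p<p_D$, or if $a<0$ and $p>1$, then \eqref{e:main} has no positive solution on $M\times\R$. If $a>0$ and $p<1$, it has no positive ancient solution.
\item[(2)] Assume (P3) or (P4), and let $L_\lambda a\ge0$ on $M\times(-\infty,T_0)$, where $T_0\le+\infty$. If $\int_{T_1}^sa(x_0,t)\,dt\to+\infty$ as $s\to T_0$, for some $x_0\in M$ and $T_1<T_0$, then \eqref{e:main} has no positive solution on $M\times(-\infty,T_0)$. With $T_0=+\infty$, this applies to any subharmonic $a=a(x)$ that is positive somewhere.
\end{itemize}
\end{cor}

The proof in \cite{SW} expands the Bochner term into a quadratic form in three variables and analyzes this form in six cases. It then uses Saloff-Coste's Sobolev inequality, an initial integral bound and Nash--Moser iteration. We need none of these steps.

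Our main simplification is that the Bochner square is never expanded, in contrast also to the constant coefficient proofs in \cite{CCM,CDM}. The reaction term in the evolution of the Li--Yau quantity $G$ is a product $(p-1)ZV$, where $Z=af^{p-1}$ and $V\ge G$. We bound the square from below by its tangent line at a multiple of $V$. Then $V$ factors out, and what remains is \emph{linear} in $Z$; see \eqref{e:tangent}. The conditions on $p$ for both signs of $a$ are read off from one coefficient, and the same factor $V$ absorbs all the error terms. This leaves a differential inequality in $G$ alone, to which a barrier applies. The evolution equation itself becomes short once $G$ is written with an operator that commutes with the heat operator.

The tools are not new. The maximum principle strategy is that of \cite{LY}. The quantity $G$ and the identity \eqref{e:id} are in \cite{SW}, with precursors in \cite{Li,CCM,CDM}. For $a\equiv1$, the condition $b<1$ below appears in \cite{CCM,CDM} and the condition $\mu<1-\lambda$ in \cite{CDM}. Our parameter values for $1<p<p_D$ and for (P3) are taken from \cite{SW}, as is the use of $\lambda=p\delta$ to remove $\nabla a$; this ratio also occurs in \cite{Li,CCM}. Linearizing the Bochner square at a function of time is a familiar device \cite{BQ,LX,Lu}; here the point of tangency depends on the solution. The barrier is of Keller--Osserman type \cite{K,O} (compare \cite{CY}), and the cut locus is handled by Calabi's trick \cite{C}.

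Section \ref{s:2} derives the differential inequality, Section \ref{s:3} bounds its solutions, and Section \ref{s:4} specifies the parameters.

\section{Pointwise differential inequality}\label{s:2}

Let $f$ be a positive solution of \eqref{e:main} on $P_{R,T}$. In this section and the next we compute as if $a$, and hence $f$, were smooth. Remark \ref{r:reg} justifies the same steps for $a\in C^{2,1}$.

Fix constants $0<\lambda<1$ and $\delta<1$, and put
\[
\mu=\lambda-p\delta,\qquad b=\frac{n(p-1)}{8\lambda(1-\delta)}.
\]
Let $v=\ln f$, $Y=|\nabla v|^2$ and $Z=af^{p-1}$, and define the operators
\[
\Box=\partial_t-\Delta,\qquad \cL=\Box-2\langle\nabla v,\nabla\,\cdot\,\rangle,\qquad D=\delta\Delta+(1-\delta)\partial_t.
\]
Then $\Box v=Y+Z$, and the quantity to be estimated is
\[
G:=\lambda Y-v_t+\delta Z=\lambda Y-h,\qquad\text{where } h=\frac{Df}{f}.
\]

The product rule gives $\Box(fh)=f(\cL h+Zh)$. On the other hand $D$ commutes with $\Box$, so $\Box(fh)=D(af^p)$. Expanding the last expression, we find
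\[
\cL h=(p-1)Z(h+p\delta Y)+f^{p-1}\big(Da+2p\delta\langle\nabla a,\nabla v\rangle\big).
\]
Since $\nabla Z=(p-1)Z\nabla v+f^{p-1}\nabla a$, Bochner's formula reads
\[
\cL Y=-2|\nabla^2v|^2-2\Ric(\nabla v,\nabla v)+2(p-1)ZY+2f^{p-1}\langle\nabla a,\nabla v\rangle.
\]
Therefore, with $V:=G+\mu Y$,
\begin{equation}\label{e:id}
\cL G=-2\lambda|\nabla^2v|^2+(p-1)ZV-2\lambda\Ric(\nabla v,\nabla v)+f^{p-1}\big(2\mu\langle\nabla a,\nabla v\rangle-Da\big).
\end{equation}

All cases of Theorems \ref{t:1} and \ref{t:2} will be covered by the following hypotheses.
\begin{itemize}
\item[(H1)] $0\le\mu\le1-\lambda$.
\item[(H2)] $b<1$ if $a$ is positive somewhere, and $b>0$ if $a$ is negative somewhere.
\item[(H3)] $\mu|\nabla a|^2\le Ka^2$ and $Da\ge-K|a|$ on $P_{R,T}$, where $K\ge0$.
\end{itemize}
The first two control the leading terms of \eqref{e:id}.

\begin{lem}\label{l:square}
Assume (H1) and (H2), and set $S=G+Y+|Z|$. There is $\ep=\ep(n,p,\lambda,\delta)>0$ such that
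\[
2\lambda|\nabla^2v|^2-(p-1)ZV\ge2\ep VS\qquad\text{wherever }G>0.
\]
\end{lem}

\begin{proof}
Put $W=G+(1-\lambda)Y$ and $U=-\Delta v=W+(1-\delta)Z$. By (H1) we have $0<V\le W$. For any $c\in(0,1)$, the inequality $(U-2cV)^2\ge0$ gives
\[
n|\nabla^2v|^2\ge U^2\ge4cV(U-cV)\ge4cV\big((1-c)W+(1-\delta)Z\big).
\]
By the definition of $b$, it follows that
\begin{equation}\label{e:tangent}
2\lambda|\nabla^2v|^2-(p-1)ZV\ge\frac{8\lambda}{n}\,V\Big[c(1-c)W+(c-b)(1-\delta)Z\Big].
\end{equation}
Take $c=\frac12(1+\max\{b,0\})$ if $Z>0$, $c=\frac12\min\{b,1\}$ if $Z<0$, and $c=\frac12$ if $Z=0$. By (H2), $c$ lies in $(0,1)$, and $(c-b)Z>0$ unless $Z=0$. As $W\ge(1-\lambda)(G+Y)$ and $c$ takes at most three values, the bracket is at least a fixed positive multiple of $S$.
\end{proof}

\begin{thm}\label{t:point}
Assume \eqref{e:ric} and (H1)--(H3). There are $\ep,\Lambda>0$, depending only on $n,p,\lambda,\delta$, such that
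\[
\Box G\le\frac{|\nabla G|^2}{\ep G}-\ep G^2\qquad\text{wherever }G>\Lambda(\kappa+K).
\]
\end{thm}

\begin{proof}
Take $\ep$ from Lemma \ref{l:square}, and take $\Lambda$ so large that $2n/\Lambda+2/\sqrt\Lambda\le\ep$. At a point where $G>\Lambda(\kappa+K)$ we have $\mu Y\le V$ and $\kappa+K\le V/\Lambda$. By \eqref{e:ric} and (H3), the sum of the last two terms of \eqref{e:id} is at most
\[
2n\kappa Y+\big(2\sqrt{K\mu Y}+K\big)|Z|\le\big(2n\kappa+K+2\sqrt{KV}\big)S\le\ep VS.
\]
Hence $\cL G\le-\ep VS\le-\ep G^2-\ep GY$ by Lemma \ref{l:square}. It remains to add the inequality $2\langle\nabla v,\nabla G\rangle\le\ep GY+|\nabla G|^2/(\ep G)$.
\end{proof}

\section{Comparison inequality}\label{s:3}

We use the Laplacian comparison theorem in the following form \cite[Chapter I]{SY}. If \eqref{e:ric} holds and $m\in M$, then $d_m=d(m,\cdot)$ is smooth away from $m$ and its cut locus, and there
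\begin{equation}\label{e:lap}
\Delta d_m\le(n-1)\left(\frac1{d_m}+\sqrt\kappa\right).
\end{equation}

\begin{lem}\label{l:barrier}
Assume \eqref{e:ric}, and let $\ep>0$ and $N\ge0$. Suppose that $u\in C^{2,1}(P_{R,T})$ satisfies
\[
\Box u\le\frac{|\nabla u|^2}{\ep u}-\ep u^2\qquad\text{wherever }u>N.
\]
Then $u\le C(n,\ep)\big(T^{-1}+R^{-2}+\kappa+N\big)$ on $P_{R/2,T/2}$.
\end{lem}

\begin{proof}
By decreasing $R$ and $T$ slightly and passing to the limit afterwards, we may assume that $u$ is bounded. Translate time so that $t\in(0,T]$, put $r=d(o,\cdot)$, and let
\[
w=\frac1t+\frac{R^2}{(R^2-r^2)^2}+\kappa+N.
\]
On $P_{R/2,T/2}$ we have $w\le2(T^{-1}+R^{-2}+\kappa+N)$, so it suffices to bound $A=\sup_{P_{R,T}}u/w$. Suppose $A>1$. Since $w\to\infty$ as $t\to0$ or $r\to R$, the supremum is attained at some $(x_1,t_1)\in P_{R,T}$, and $u=Aw>N$ there.

Near $x_1$ there is a smooth function $q\ge r^2$ such that
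\[
q=r^2,\qquad|\nabla q|\le2R,\qquad\Delta q\le4n+2n\sqrt\kappa R\qquad\text{at }x_1.
\]
Indeed, if $x_1=o$, take $q=r^2$. Otherwise let $m$ be the midpoint of a minimizing geodesic from $o$ to $x_1$. Then $x_1$ is not in the cut locus of $m$, and $q=(r(m)+d_m)^2$ works, by the triangle inequality and \eqref{e:lap}.

Replace $r^2$ by $q$ in the definition of $w$. This can only increase $w$ and does not change $w(x_1,t_1)$, so $u-Aw$ still has a local maximum at $(x_1,t_1)$. At that point,
\begin{equation}\label{e:max}
u=Aw,\qquad\nabla u=A\nabla w,\qquad\Box u\ge A\,\Box w.
\end{equation}
Write $\sigma=R/(R^2-q)\ge1/R$. Each of $1/t$, $\sigma^2$ and $\kappa$ is at most $w$, so at $(x_1,t_1)$
\[
|\nabla w|=\frac{2\sigma^3}{R}|\nabla q|\le4w^{3/2},\qquad
-\Box w=\frac1{t^2}+\frac{2\sigma^3}{R}\Delta q+\frac{6\sigma^4}{R^2}|\nabla q|^2\le(12n+25)w^2.
\]
The hypothesis and \eqref{e:max} now give
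\[
\ep A^2w^2\le\frac{|\nabla u|^2}{\ep u}-\Box u\le\Big(\frac{16}\ep+12n+25\Big)Aw^2,
\]
which bounds $A$ in terms of $n$ and $\ep$.
\end{proof}

\begin{rmk}\label{r:reg}
Suppose that $a$ and $f$ are only $C^{2,1}$. Then $af^p\in C^{2,1}$, so $Df$ and the coordinate derivatives $\partial_if$ are distributional solutions of heat equations with continuous right-hand sides. By interior $L^s$ regularity \cite[Chapter VII]{Lb}, they lie in $W^{2,1}_{s,\mathrm{loc}}$ for every $s<\infty$, and so does $G$. Thus $G$ and $\nabla G$ are continuous, and \eqref{e:id} holds almost everywhere. Its right-hand side is continuous. Hence $\Box G$ has a continuous representative, for which \eqref{e:id} and Theorem \ref{t:point} hold at every point.

Lemma \ref{l:barrier} remains true for such a function $u$; only the last part of \eqref{e:max} needs an argument. If it failed, then for small $\eta>0$ the function $u-Aw-\eta(d_{x_1}^2+t_1-t)$ would be a weak subsolution of the heat equation on a small cylinder $B(x_1,\rho)\times(t_1-\rho,t_1]$. It would be negative on the parabolic boundary and zero at $(x_1,t_1)$, contrary to the weak maximum principle.
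\end{rmk}

\section{Proof of the main theorems}\label{s:4}

Apply Lemma \ref{l:barrier} to $u=G$ with $N=\Lambda(\kappa+K)$. By Theorem \ref{t:point}, hypotheses (H1)--(H3) imply
\begin{equation}\label{e:final}
\lambda\frac{|\nabla f|^2}{f^2}-\frac{f_t}f+\delta af^{p-1}\le C(n,p,\lambda,\delta)\left(\frac1T+\frac1{R^2}+\kappa+K\right)\quad\text{on }P_{R/2,T/2}.
\end{equation}
It remains to name $\lambda$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{t:1}]
If $a>0$ and $1<p<p_D$, then $np(p-1)<(p+1)^2$. Also $p_D<3$, because $6n>16$. Take
\[
\lambda=\frac{p+1}4,\quad\delta=\frac{p-1}{2p},\qquad\text{so that}\qquad\mu=1-\lambda,\quad b=\frac{np(p-1)}{(p+1)^2}<1.
\]
If $a>0$ and $p\le1$, or if $a<0$ and $p>1$, take
\[
\lambda=\frac14,\quad\delta=\frac{\operatorname{sgn}a}{4(1+|p|)}.
\]
Then $0<\mu<\frac12$, and $b$ has the sign of $p-1$.

Both choices satisfy (H1) and (H2). As $\mu<1$ and $|\delta|<1$, assumption \eqref{e:A} gives (H3) with $2K$ in place of $K$. Moreover $\delta a=|\delta||a|$, so \eqref{e:final} is \eqref{e:est1} with $\delta_0=|\delta|>0$. Finally, \eqref{e:est1} persists when $\lambda$ and $\delta_0$ are decreased, so these constants may be taken independent of the sign of $a$.
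\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
In both cases $0<\lambda<1$. Take $\delta=\lambda/p\in(0,1)$. Then $\mu=0$ and $D=\delta L_\lambda$, so (H1) and (H3) hold. Furthermore
\[
b=\frac{n(p-1)}{2p}\quad\text{under (P3)},\qquad b=\frac{np}{8\lambda}\cdot\frac{p-1}{p-\lambda}\quad\text{under (P4)}.
\]
In each case $0<b<1$, which gives (H2). The claim is now \eqref{e:final}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:L}]
We follow \cite{CDM,SW}. Suppose that $f$ is a positive solution, and choose $\lambda$ and $\delta$ as in the two proofs above. Letting $R,T\to\infty$ in \eqref{e:final}, with $\kappa=K=0$, gives $f^{-p}f_t\ge\delta a$. Hence, for $x_0\in M$ and $t_1<t_2$,
\[
\delta\int_{t_1}^{t_2}a(x_0,t)\,dt\le\frac{f^{1-p}(x_0,t_1)-f^{1-p}(x_0,t_2)}{p-1}.
\]
If $p>1$, the right-hand side stays bounded above as $t_2$ increases. If $p<1$, it stays bounded above as $t_1\to-\infty$. In (1), $\delta a$ is a positive constant, and in (2), $\delta>0$. So in each case the left-hand side tends to $+\infty$, a contradiction.
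\end{proof}

\end{document}
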